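\documentclass[12pt,a4paper]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\ee}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\LB}{\lambda_{\mathrm B}}
\newcommand{\IF}{\mathcal I_{\mathrm{Fisher}}}

\begin{document}

\title{A short proof of convergence to self-similar profiles\\
in a reaction-diffusion system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two species diffuse on the real line and react by
$\alpha X_1\rightleftharpoons\beta X_2$, with positive equilibria prescribed at
$x=\pm\infty$. Mielke and Schindler proved that, in parabolic scaling
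variables, every solution of finite relative entropy converges exponentially to
a similarity profile, provided that $\alpha=\beta$ or that the profile is flat
enough.

We give a short proof of their entropy inequalities, for all
$\alpha\ge\beta\ge1$ at once and with no loss in the constants. One elementary
quadratic bound for the reactive dissipation replaces the Legendre transforms
of the original argument. It also improves the decay rate for large $\alpha$.
In a separate section we truncate the entropy and show that convergence holds
without the flatness assumption.
\medskip

\noindent\emph{Keywords:} Diffusive mixing, mass-action kinetics, relative
entropy, similarity profiles.
\smallskip

\noindent\emph{MSC:} 35K57, 35C06, 35B40.
\end{abstract}

\section{Introduction}

On bounded domains, the relaxation of reversible reaction-diffusion systems is
commonly proved by comparing an entropy with its dissipation, see e.g.\
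\cite{Gro83,DeF06}. On the real line, different equilibria at the two ends act
as inexhaustible reservoirs, and one expects them to mix in a self-similar way.
This was shown for scalar nonlinear diffusion in \cite{vaP77} and for the
Ginzburg--Landau equation in \cite{GaM98}. For the reaction
$2X_1\rightleftharpoons X_2$, Gallay and Slijep\v{c}evi\'c \cite{GaS22} proved
that bounded nonnegative solutions approach the set of equilibria locally
uniformly. Mielke and Schindler constructed the similarity profiles for
$\alpha X_1\rightleftharpoons\beta X_2$ in \cite{MiS23a} and proved global
convergence to them in \cite{MiS23b}. The latter paper contains the only proof
of this result known to us, and our purpose is to simplify it.

Fix $d_1,d_2,k,A_-,A_+>0$ and $\alpha\ge\beta\ge1$. In the variables
$\tau=\log(1{+}t)$ and $y=x/\sqrt{1{+}t}$, the concentrations $u,v$ obey
\begin{equation}\label{eq:RDS}
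L_1u=\alpha k\ee^\tau(v^\beta-u^\alpha),\qquad
L_2v=-\beta k\ee^\tau(v^\beta-u^\alpha),\qquad
L_j:=\partial_\tau-d_j\partial_y^2-\frac y2\partial_y ,
\end{equation}
with limits $(A_\pm^\beta,A_\pm^\alpha)$ at $y=\pm\infty$. The similarity
profile $(U(y),V(y))$ has the same limits and solves, together with a
multiplier $\Lambda(y)$,
\begin{equation}\label{eq:profile}
L_1U=\alpha\Lambda,\qquad L_2V=-\beta\Lambda,\qquad U^\alpha=V^\beta .
\end{equation}
With $\rho=u/U$, $\zeta=v/V$ and $\LB(z)=z\log z-z+1$, the relative Boltzmann
entropy is
\[
E(\tau)=\int_\R\big(U\LB(\rho)+V\LB(\zeta)\big)\dd y .
\]
The main result of \cite{MiS23b} consists of Theorem 4.1 there for
$\alpha=\beta$ and Theorem 5.2 for $\alpha>\beta$. These are differential
inequalities of the form
$\dot E\le-(\frac12-\theta)E+\text{exponentially small terms}$, where $\theta$
vanishes for $\alpha=\beta$ and is small for flat profiles. The difficulty is
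that $\Lambda$ contributes a term without sign to $\dot E$, which must be
absorbed by the dissipation of the reaction.

We keep the framework of \cite{MiS23b}: the entropy $E$, the ``bonus factor''
$1/2$ produced by the drift, and the comparison of $\rho$ with
$\sigma=\zeta^{\beta/\alpha}$. What changes is the absorption. In
\cite{MiS23b} the dissipation is written in terms of the unbounded ratio
$\sigma/\rho$. This leads to a family of functions whose Legendre transforms
are not explicit. They are estimated in three ranges of $\alpha$, and each
range then needs its own lemma. We divide by $\max\{\rho,\sigma\}$ instead of
$\rho$. The ratio then lies in $(0,1]$, where the dissipation has a quadratic
lower bound for every $\alpha\ge1$. It only remains to complete a square or to
apply Young's inequality.

Section \ref{se:RDS} obtains the entropy balance from a pointwise chain rule,
and Section \ref{se:conv} proves the theorem of Mielke and Schindler. The only
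result on this problem that we import is the existence of the monotone profile,
which the statement itself presupposes. We also obtain the decay rate
$\frac12-\theta$ for all $\alpha$, whereas the inequalities for $E$ in
\cite{MiS23b} limit the rate to $1/(\alpha{-}1)$. The supplementary estimates
for power-type entropies in \cite[Sec.\,4.2]{MiS23b} are not discussed.

Section \ref{se:nonflat} is not needed for this proof. It answers the question,
left open in \cite{MiS23b}, whether convergence persists for $\alpha>\beta$ and
arbitrary $A_\pm>0$.

\section{The system and its entropy}\label{se:RDS}

\subsection{Solutions and profiles}

As in \cite{MiS23b}, the initial data are continuous and nonnegative and have
the prescribed limits, so they are bounded. By a \emph{solution} we mean the
corresponding bounded classical solution of \eqref{eq:RDS}, continuous up to
$\tau=0$. It is global because the rectangles $[0,M^\beta]\times[0,M^\alpha]$
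are invariant, and it is positive for $\tau>0$ by the strong maximum principle.

By \cite[Secs.\,3 and 5]{MiS23a}, for all $A_\pm>0$ problem \eqref{eq:profile}
has a unique solution with the prescribed limits, and $U,V$ are smooth and
monotone. In particular, they lie between positive constants. Moreover,
\begin{equation}\label{eq:Lambda}
\Lambda\in \mathrm L^1(\R)\cap \mathrm L^\infty(\R).
\end{equation}
Indeed, $V'=p(U)U'$ with a smooth $p>0$. Eliminating $\Lambda$ shows that
$Q=(\beta d_1+\alpha d_2p(U))U'$ solves $Q'=-yQ/(2D)$, where $D(y)$ is a convex
combination of $d_1$ and $d_2$. Hence $Q$ and $Q'$ have Gaussian decay, and so
do $U'$, $U''$ and $\Lambda$.

Throughout, $C$ denotes constants depending only on
$d_1,d_2,k,\alpha,\beta,A_\pm$, and
\[
\kappa:=k\ee^\tau U^\alpha,\qquad \Gamma(a,b):=(a-b)(\log a-\log b)\ge0 .
\]

\subsection{The entropy balance}

For $\phi\in\mathrm C^2$ and $z=w/W$ we have
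$(W\phi(z))_y=\phi'(z)w_y+(\phi(z)-z\phi'(z))W_y$, and likewise for
$\partial_\tau$. One more differentiation gives
\begin{equation}\label{eq:chain}
L_j\big(W\phi(z)\big)=\phi'(z)\,L_jw+\big(\phi(z)-z\phi'(z)\big)L_jW
-d_jW\phi''(z)z_y^2 .
\end{equation}
This is the standard identity behind relative entropy methods, cf.\
\cite{MMP05}. It yields the balance of \cite[Prop.\,3.1]{MiS23b} at once. To
justify the integration over $\R$ we localize, in the spirit of \cite{GaS22}.

\begin{proposition}[Entropy balance]\label{pr:balance}
If $E(0)<\infty$, then $E$ is finite and locally absolutely continuous on
$[0,\infty)$, and for almost all $\tau$
\begin{equation}\label{eq:balance}
\dot E=-\frac12E-\IF+\int_\R S\dd y,\qquad
S:=\Lambda\big(\beta(\zeta{-}1)-\alpha(\rho{-}1)\big)
-\kappa\,\Gamma(\rho^\alpha,\zeta^\beta).
\end{equation}
Here $\IF=\int_\R f\dd y$ with $f=d_1U\rho_y^2/\rho+d_2V\zeta_y^2/\zeta\ge0$.
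\end{proposition}

\begin{proof}
Let $h_1=U\LB(\rho)$, $h_2=V\LB(\zeta)$ and $h=h_1+h_2$. Since
$\LB'(z)=\log z$ and $\LB(z)-z\LB'(z)=1-z$, inserting \eqref{eq:RDS} and
\eqref{eq:profile} into \eqref{eq:chain} gives
\[
L_1h_1+L_2h_2=S-f .
\]
Formally, \eqref{eq:balance} is the integral of this identity.

To justify the integration, note that the $h_j\ge0$ are bounded and continuous,
that $f\ge0$, and that $S$ is bounded above by a multiple of
$|\Lambda|\in\mathrm L^1$. We may therefore test with the exponentially
decaying function $\chi=1/\cosh(\varepsilon\ee^{\tau/2}y)$. As
$\chi_\tau=\frac y2\chi_y$, we get
\[
\Big[\int_\R\chi h\dd y\Big]_0^{\tau_1}
=\int_0^{\tau_1}\!\!\int_\R\Big(\chi\big(S-f-\tfrac12h\big)
+\chi_{yy}(d_1h_1+d_2h_2)\Big)\dd y\dd\tau .
\]
Since $|\chi_{yy}|\le\varepsilon^2\ee^\tau\chi$, Gr\"onwall's lemma bounds
$\int\chi h\dd y$ on $[0,\tau_1]$ uniformly in $\varepsilon\in(0,1]$. So the
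term with $\chi_{yy}$ is $O(\varepsilon^2)$. Monotone convergence as
$\varepsilon\downarrow0$ gives the time integral of \eqref{eq:balance}, with
all terms finite.
\end{proof}

\section{Convergence for $\alpha\ge\beta\ge1$}\label{se:conv}

We put $\Lambda^+=\max\{\Lambda,0\}$ and
\[
\theta:=(\alpha-\beta)\,\|\Lambda^+/V\|_\infty
\le(\alpha-\beta)\,\|\Lambda/V\|_\infty .
\]
The following statement contains Theorems 4.1 and 5.2 of \cite{MiS23b}. The
constants are compared in Remark \ref{re:const}.

\begin{theorem}[Entropy inequalities of Mielke and Schindler]\label{th:main}
Every solution of \eqref{eq:RDS} with $E(0)<\infty$ satisfies
\begin{subequations}\label{eq:main}
\begin{align}
\dot E&\le-\Big(\frac12-\theta-\mu\ee^{-\tau}\Big)E+K\ee^{-\tau}
&&\text{if }1\le\alpha\le2,\label{eq:main.a}\\
\dot E&\le-\Big(\frac12-\theta\Big)E+K_*\ee^{-\tau/(\alpha-1)}
&&\text{if }\alpha\ge2,\label{eq:main.b}
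\end{align}
\end{subequations}
where
\[
\mu=\frac\alpha{4k}\Big\|\frac{\Lambda^2}{U^\alpha\min\{U,V\}}\Big\|_\infty,
\quad
K=\frac\alpha{2k}\int_\R\frac{\Lambda^2}{U^\alpha}\dd y,\quad
K_*=\frac{\alpha-1}{(\alpha k)^{\frac1{\alpha-1}}}
\int_\R\Big|\frac\Lambda U\Big|^{\frac\alpha{\alpha-1}}\dd y .
\]
In particular, $E$ decays exponentially if $\theta<1/2$, which always holds for
$\alpha=\beta$.
\end{theorem}

The constants are finite by \eqref{eq:Lambda}. It suffices to prove
\eqref{eq:main} for almost all $\tau$: the right-hand sides are continuous, so
they then bound the upper derivative of $E$ at every $\tau>0$. We need one
lemma. Its first inequality is also used in \cite[Sec.\,5]{MiS23b}, and its
second replaces the Legendre transforms.

\begin{lemma}\label{le:key}
For $\rho,\zeta>0$ put $\sigma=\zeta^{\beta/\alpha}$, $m=\max\{\rho,\sigma\}$
and $r=|\sigma-\rho|$. Then
\begin{gather}
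0\le R(\zeta):=\beta(\zeta-1)-\alpha(\sigma-1)\le(\alpha-\beta)\LB(\zeta),
\label{eq:R}\\
\Gamma(\rho^\alpha,\zeta^\beta)\ge\alpha\,m^{\alpha-2}r^2 .\label{eq:key}
\end{gather}
\end{lemma}

\begin{proof}
The inequality $\ee^x\ge1+x$ and the concavity of $\zeta^{\beta/\alpha}$ give
\[
\zeta\big(1+(\tfrac\beta\alpha-1)\log\zeta\big)\le\sigma
\le1+\tfrac\beta\alpha(\zeta-1),
\]
which is \eqref{eq:R}. With $n=\min\{\rho,\sigma\}$ we have
\[
\Gamma(\rho^\alpha,\zeta^\beta)=\alpha\,(m^\alpha-n^\alpha)\log\frac mn
\ge\alpha\,m^{\alpha-1}(m-n)\Big(1-\frac nm\Big)=\alpha\,m^{\alpha-2}r^2.
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
The factor of $\Lambda$ in $S$ equals $R(\zeta)+\alpha(\sigma-\rho)$. Hence
\eqref{eq:key} gives
\begin{equation}\label{eq:S}
S\le\Lambda R(\zeta)+T,\qquad
T:=\alpha\big(|\Lambda|\,r-\kappa\,m^{\alpha-2}r^2\big).
\end{equation}
By \eqref{eq:R} we have $\Lambda R(\zeta)\le\theta V\LB(\zeta)$, so
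\eqref{eq:balance} yields
\begin{equation}\label{eq:ET}
\dot E\le-\Big(\frac12-\theta\Big)E+\int_\R T\dd y .
\end{equation}
Completing the square in $r$ we find, for every $\alpha\ge1$,
\begin{equation}\label{eq:square}
T\le\ee^{-\tau}\,\frac{\alpha\Lambda^2}{4kU^\alpha}\,m^{2-\alpha}.
\end{equation}
If $\alpha\le2$, then
$m^{2-\alpha}\le\max\{1,\rho,\zeta\}\le2+\LB(\rho)+\LB(\zeta)$, because $\LB$
lies above its tangent $z+1-\ee$. This proves \eqref{eq:main.a}. If
$\alpha\ge2$, we use $m\ge r$ in \eqref{eq:S} and maximize over $r\ge0$:
\begin{equation}\label{eq:Young}
T\le\alpha\big(|\Lambda|r-\kappa r^\alpha\big)
\le(\alpha-1)\,(\alpha k\ee^\tau)^{-\frac1{\alpha-1}}\,
|\Lambda/U|^{\frac\alpha{\alpha-1}} .
\end{equation}
This proves \eqref{eq:main.b}. The decay follows from Gr\"onwall's lemma.
\end{proof}

\begin{remark}[Comparison of constants]\label{re:const}
Let $\mu_0,K_0,\mu_1,K_1,K_2$ be the constants of \cite[Sec.\,4.1]{MiS23b}. For
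$\alpha=1$, the pair $(\mu_0,K_0)$ equals $(\mu,K)$ multiplied by
$2\exp(\|\Lambda/U\|_\infty/k)$. For $\alpha\ge2$ we have
$K_2=2^{1/(\alpha-1)}K_*$. For $1<\alpha<2$ the argument there gives
\[
\mu_1=\frac{\alpha^2}k\Big\|\frac{\Lambda^2}{U^{\alpha+1}}\Big\|_\infty,\qquad
K_1=\frac{\alpha^2}k\int_\R\frac{\Lambda^2}{U^\alpha}\dd y+2^{1/(\alpha-1)}K_* .
\]
(The denominators are misprinted there as $U^{3-\alpha}$ and $U^{2-\alpha}$.
They come from the factor
$kU^\alpha(\alpha\Lambda/(kU^\alpha))^2=\alpha^2\Lambda^2/(kU^\alpha)$.)
For $\alpha=\beta$ we have $U=V$, so $\mu\le\mu_1$ and $K\le K_1$. For
$\alpha>\beta$, inequality \eqref{eq:main.a} also holds with $(\mu_1,K_1)$.
Where $m\le2\rho$, use $m^{2-\alpha}\le4+2\LB(\rho)$ in \eqref{eq:square}.
Elsewhere $m\le2r$, so \eqref{eq:Young} holds with $k/2$ in place of $k$, and
$\ee^{-\tau/(\alpha-1)}\le\ee^{-\tau}$.
\end{remark}

Using the two bounds for $T$ together removes the slow rate $1/(\alpha{-}1)$.
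For $\alpha=\beta$, such an improvement is sketched in
\cite[Sec.\,4.1]{MiS23b} by means of parabolic regularity, after a waiting time
that depends on the solution.

\begin{corollary}[Decay rate]\label{co:rate}
For all $\alpha\ge\beta\ge1$ we have
$E(\tau)\le C\ee^{-(1/2-\theta)\tau}(1+E(0))$.
\end{corollary}

\begin{proof}
With $\nu=1/\max\{1,\alpha-1\}$ we claim that
\begin{equation}\label{eq:T}
\int_\R T\dd y\le C\ee^{-\nu\tau}E+C\ee^{-\tau}.
\end{equation}
For $\alpha\le2$ this was shown above, so let $\alpha>2$. Where $\rho\ge1/2$,
\eqref{eq:square} gives $T\le C\ee^{-\tau}\Lambda^2$. Where $\rho<1/2$, we have
$\LB(\rho)\ge\LB(1/2)>0$, so \eqref{eq:Young} gives
$T\le C\ee^{-\nu\tau}U\LB(\rho)$. This proves \eqref{eq:T}. By \eqref{eq:ET},
the function $G=\ee^{(1/2-\theta)\tau}E$ satisfies
$\dot G\le C\ee^{-\nu\tau}G+C\ee^{-\tau/2}$, whence $G\le C(1+G(0))$.
\end{proof}

\section{Convergence without the flatness condition}\label{se:nonflat}

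For $\theta\ge1/2$ the preceding estimates give no decay. Nevertheless, the
profile attracts every solution of finite entropy.

\begin{theorem}[Convergence for arbitrary limits]\label{th:nonflat}
For all $\alpha\ge\beta\ge1$ and $A_\pm>0$, every solution of \eqref{eq:RDS}
with $E(0)<\infty$ satisfies
\[
E(\tau)\le C\,(1+\tau)\,\ee^{-\tau/2}\,\big(1+E(0)\big)^2
\quad\text{for all }\tau\ge0 .
\]
\end{theorem}

If each species is given its own entropy function, the reaction dissipates many
entropies besides Boltzmann's. This is known, see \cite[Sec.\,3]{GaS22} and the
related $\mathrm L^1$ contraction in \cite{CHKO08}. We use this freedom to cut
off the logarithm at a height $\delta\in(0,1]$. Set
$\psi(\xi)=\delta\tanh(\xi/\delta)$ and, for $\gamma\in\{\alpha,\beta\}$,
\[
\phi_\gamma(z)=\frac1\gamma\int_1^z\psi(\gamma\log s)\dd s,\qquad
H_\delta(\tau)=\int_\R\big(U\phi_\alpha(\rho)+V\phi_\beta(\zeta)\big)\dd y .
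\]
The functions $\phi_\gamma$ are convex and satisfy $0\le\phi_\gamma\le\LB$. The
gain is that $R(\zeta)$ is replaced by a term of size $\delta^2$. Below, $C$
does not depend on $\delta$.

\begin{lemma}[Truncated entropy]\label{le:trunc}
For all $\delta\in(0,1]$ and $\tau\ge0$ we have
\[
H_\delta(\tau)\le\ee^{-\tau/2}E(0)+C\big(\ee^{-\tau/2}+\delta^2\big).
\]
\end{lemma}

\begin{proof}
Put $a=\alpha\log\rho$ and $b=\beta\log\zeta$. Differentiation in $z$ shows
that
\[
\gamma\big(z\phi_\gamma'(z)-\phi_\gamma(z)\big)
=\int_0^{\gamma\log z}\ee^{\xi/\gamma}\psi'(\xi)\dd\xi .
\]
Hence \eqref{eq:chain} gives
$L_1(U\phi_\alpha(\rho))+L_2(V\phi_\beta(\zeta))=S_\delta-f_\delta$ with
$f_\delta\ge0$ and
\[
S_\delta=\Lambda\int_0^b\big(\ee^{\xi/\beta}-\ee^{\xi/\alpha}\big)\psi'\dd\xi
+\Lambda J-\kappa\,(\ee^b-\ee^a)\big(\psi(b)-\psi(a)\big),\qquad
J:=\int_a^b\ee^{\xi/\alpha}\psi'\dd\xi .
\]
Since $\delta\le1$, we have $0<\ee^{|\xi|}\psi'(\xi)\le4\ee^{-|\xi|/\delta}$.
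Together with $|\ee^{\xi/\beta}-\ee^{\xi/\alpha}|\le|\xi|\ee^{|\xi|}$, this
bounds the first integral in modulus by $4\delta^2$. It also gives
$\ee^{\xi/\alpha}\psi'\le\ee^{\xi/2}\ee^{|\xi|/2}\psi'\le2\sqrt{\ee^\xi\psi'}$,
so $J^2\le4(\ee^b-\ee^a)(\psi(b)-\psi(a))$ by the Cauchy--Schwarz inequality.
Completing the square once more, we obtain
\[
S_\delta\le4\delta^2|\Lambda|+\Lambda J-\frac\kappa4J^2
\le4\delta^2|\Lambda|+\frac{\Lambda^2}\kappa .
\]
In particular $S_\delta\le C|\Lambda|$, so the integration in the proof of
Proposition \ref{pr:balance} applies unchanged. It yields
$\dot H_\delta\le-\frac12H_\delta+C(\delta^2+\ee^{-\tau})$, and the claim
follows from $H_\delta(0)\le E(0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:nonflat}]
We absorb $\int\Lambda R(\zeta)\dd y$ into the Fisher information. Fix a time
$\tau$ at which \eqref{eq:balance} holds with finite terms, and set
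\[
\delta=\ee^{-\tau/4},\qquad
g=\big(|\sqrt{\zeta(\tau,\cdot)}-1|-\delta\big)^+ .
\]
The function $R$ is continuous on $[0,\infty)$, vanishes to second order at $1$
and grows at most linearly. Hence
$0\le R(\zeta)\le C(\sqrt\zeta-1)^2\le C(\delta^2+g^2)$.

For $|s-1|\ge\delta$ we have $|\log s|\ge\delta/2$, and thus
$|\psi(\beta\log s)|\ge\delta/3$. Therefore
$3\beta\phi_\beta(\zeta)\ge\delta(|\zeta-1|-\delta)^+\ge\delta g$. Lemma
\ref{le:trunc}, applied with this fixed $\delta$, gives
\[
\|g\|_1\le CH_\delta(\tau)/\delta\le C\ee^{-\tau/4}\big(1+E(0)\big).
\]
Moreover, $\|g_y\|_2^2\le C\,\IF$. Nash's inequality \cite{Nas58} states that
$\|g\|_2^2\le C\|g_y\|_2^{2/3}\|g\|_1^{4/3}$ whenever $g\in\mathrm L^1(\R)$ and
$g_y\in\mathrm L^2(\R)$. With \eqref{eq:Lambda} and Young's inequality we
conclude that
\[
\int_\R\Lambda R(\zeta)\dd y\le C\delta^2+C\|g\|_2^2
\le\IF+C\ee^{-\tau/2}\big(1+E(0)\big)^2 .
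\]
Inserting this, \eqref{eq:S} and \eqref{eq:T} into \eqref{eq:balance}, we see
that $G=\ee^{\tau/2}E$ satisfies
$\dot G\le C\ee^{-\nu\tau}G+C(1+E(0))^2$ almost everywhere. Gr\"onwall's lemma
completes the proof.
\end{proof}

Thus flatness of the profile affects neither the convergence nor the exponent
$1/2$. For $\alpha=\beta$ the factor $1+\tau$ is unnecessary by Corollary
\ref{co:rate}. We have not determined whether it can be dropped for
$\alpha>\beta$.

\end{document}
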